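# Diamond-free families from abelian groups: a proof by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czabarka, Dutle, Johnston and Székely constructed large diamond-free set families by giving the ground set random weights in a finite abelian group. They found the expected size of these families using the convergence theorem for Markov chains. We give a one-page proof of their theorem that replaces the Markov chains by the fact that a row of Pascal's triangle rises and then falls. The proof gives more: the size formula holds for every weighting that uses each generator many times.

## 1. The theorem

A *diamond* in a poset consists of four distinct elements $a,b,c,d$ with $a<b<d$ and $a<c<d$. Let $\mathrm{La}(n,D_2)$ be the largest size of a diamond-free family of subsets of $[n]$, ordered by inclusion. Write $M_n=\binom{n}{\lfloor n/2\rfloor}$.

Let $\Gamma$ be an abelian group of order $m$. A generating set $H\subseteq\Gamma$ is *aperiodic* if the lengths $r$ of the zero sums $\eta_1+\dots+\eta_r=0$, with $\eta_i\in H$, have greatest common divisor $1$.

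Call the elements $(\eta,1)\in\Gamma\times\mathbb Z$, for $\eta\in H$, *steps*. Order $\Gamma\times\mathbb Z$ by putting $u\prec v$ when $v-u$ is a nonempty sum of steps. The following definitions come from [1].

- A *Cayley poset* is a finite set $\Pi\subseteq\Gamma\times\mathbb Z$ with this order.
- A chain $u\prec v\prec z$ is *strong* if $v-u$ and $z-v$ can be written as sums of steps with some step occurring in both sums.
- A Cayley poset is *strongly diamond-free* if it contains no diamond and no strong chain.

(The printed definition of the order in [1] interchanges the two group elements. We follow the convention used there in the definition of strong chains and in the proofs.)

Given a *weighting* $w:[n]\to H$, define the *type* of $A\subseteq[n]$ by
$$\tau(A)=\Big(\sum_{x\in A}w(x),\ |A|-\lfloor n/2\rfloor\Big).$$
Let $c(v)$ be the number of sets of type $v$, and let
$$\mathcal F_n(w,\Pi)=\{A\subseteq[n]:\tau(A)\in\Pi\}.$$

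**Theorem A** (Czabarka, Dutle, Johnston and Székely [1, Theorem 3]). *Let $H$ be an aperiodic generating set of an abelian group of order $m$, and let $\Pi$ be a strongly diamond-free Cayley poset with $\ell$ elements. Let $\omega(1),\omega(2),\dots$ be independent, identically distributed random elements of $H$ that take each value in $H$ with positive probability. Then*
$$\frac{\ell}{m}=\lim_{n\to\infty}\frac{\mathbb E\,|\mathcal F_n(\omega,\Pi)|}{M_n}\le\liminf_{n\to\infty}\frac{\mathrm{La}(n,D_2)}{M_n}.$$

### Previous work

The proof in [1] first shows that the family is diamond-free. It then attaches a Markov chain on $\Gamma$ to each subset of $[n]$, and quotes an aperiodicity criterion and the convergence theorem from [2]. It finishes with linearity of expectation and a comparison of binomial coefficients.

I know of no other published proof of Theorem A. There are two standard ways to make this one self-contained. One sets up Fourier inversion on $\Gamma$ and shows that the nontrivial Fourier coefficients of the step distribution have modulus less than $1$ (see [3]). The other shows that some power of the transition matrix is positive and then runs a contraction argument (see [4]).

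It is also shown in [1] that $\ell\le2m$. The substance of Theorem A is therefore the size and diamond-freeness of these particular families, rather than the numerical bound on $\mathrm{La}(n,D_2)$. The best bounds I know for the latter are
$$(2.1479\ldots-o(1))M_n\le \mathrm{La}(n,D_2)\le(2.2071\ldots+o(1))M_n.$$
The lower bound is due to Tompkins [5], who disproved the diamond conjecture with a different construction. The upper bound is due to Grósz, Methuku and Tompkins [6]. We use none of these results.

### What is new

We count the sets directly, for one weighting at a time. This proves the following stronger statement.

**Theorem B.** *Let $H$ be an aperiodic generating set of an abelian group $\Gamma$ of order $m$, and let $\Pi$ be a Cayley poset with $\ell$ elements. If $w:[n]\to H$ takes each value in $H$ at least $t\ge1$ times, then*
$$|\mathcal F_n(w,\Pi)|=\Big(\frac{\ell}{m}+O\big(t^{-1/2}\big)\Big)M_n .$$
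*The implied constant depends only on $\Gamma$, $H$ and $\Pi$.*

The proof needs no random walk, characters or transition matrices. It uses two facts about binomial coefficients: each row is unimodal, and
$$M_k=\Theta\big(2^k/\sqrt{k+1}\big)\qquad(k\ge0),\tag{1}$$
by Stirling's formula.

The new ingredient is the counting argument in Steps 2 and 3 below. Its underlying device, that a binomial distribution changes little when shifted by one, is familiar in probability (see, for example, [7]). Step 1 is the idea of [1, Lemma 1], shortened by following a single point instead of decomposing the four sets.

## 2. The proof

### Step 1. If $\Pi$ is strongly diamond-free, then $\mathcal F_n(w,\Pi)$ is diamond-free for every $w$

If $A\subsetneq B$, then
$$\tau(B)-\tau(A)=\sum_{x\in B\setminus A}(w(x),1),$$
so $\tau(A)\prec\tau(B)$. Suppose that $A\subsetneq B,C\subsetneq D$ is a diamond in the family. If $\tau(B)\ne\tau(C)$, the four types form a diamond in $\Pi$.

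If $\tau(B)=\tau(C)$, then $B$ and $C$ are distinct sets of the same size, so there is a point $x\in B\setminus C$. It lies in both $B\setminus A$ and $D\setminus C$. Hence the chain $\tau(A)\prec\tau(B)=\tau(C)\prec\tau(D)$ is strong, with common step $(w(x),1)$. Both cases contradict the hypothesis.

### Step 2. Types one step apart are almost equally common

Fix a step $e=(\eta,1)$ and a set $S$ of $s=\lfloor t/2\rfloor$ points of weight $\eta$. Let $g(u)$ be the number of sets of type $u$ that are disjoint from $S$. These sets all have the same size, so $0\le g(u)\le M_{n-s}$.

Adding any $i$ points of $S$ to such a set adds $ie$ to its type. Thus, for every $v\in\Gamma\times\mathbb Z$, we have $c(v)=\sum_i\binom si g(v-ie)$, and so
$$c(v+e)-c(v)=\sum_{i\in\mathbb Z}\left[\binom{s}{i+1}-\binom si\right]g(v-ie).$$
Here $\binom si=0$ unless $0\le i\le s$.

The sequence $\binom si$ rises from $0$ to $M_s$ and then falls back to $0$. So the positive brackets add up to $M_s$ and the negative brackets add up to $-M_s$. Therefore
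$$|c(v+e)-c(v)|\le M_sM_{n-s}=O\big(M_n/\sqrt t\big),\tag{2}$$
where the last estimate follows from (1) and $s\le n/2$.

### Step 3. Any two types are joined by steps

The subgroup generated by the steps contains $(0,r)$ whenever $H$ has a zero sum of length $r$. By aperiodicity it contains $(0,1)$. It then contains $(\eta,0)$ for every $\eta\in H$, so it is all of $\Gamma\times\mathbb Z$.

Hence each $v\in\Pi$ can be reached from each $(\gamma,0)$ by adding and subtracting a number of steps that does not depend on $n$ or $w$. By (2),
$$c(v)=c(\gamma,0)+O\big(M_n/\sqrt t\big).$$
Average this over $\gamma\in\Gamma$. The sets of the $m$ types $(\gamma,0)$ make up exactly the middle level, so
$$c(v)=M_n/m+O\big(M_n/\sqrt t\big).$$
Summing over $v\in\Pi$ proves Theorem B. ∎

### Deduction of Theorem A

Almost surely, every element of $H$ occurs infinitely often in $\omega(1),\omega(2),\dots$. By Theorem B, $|\mathcal F_n(\omega,\Pi)|/M_n\to\ell/m$ almost surely. This ratio lies in $[0,\ell]$, so by bounded convergence its expectation has the same limit. By Step 1 we always have $|\mathcal F_n(\omega,\Pi)|\le\mathrm{La}(n,D_2)$, which gives the inequality. ∎

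## 3. Remarks

These remarks are not needed for the proof.

**Explicit families.** Listing the elements of $H$ cyclically along $[n]$ gives a weighting with $t=\lfloor n/|H|\rfloor$. Every construction covered by Theorem A thus becomes explicit.

For instance, take $\Gamma=\mathbb Z_3$, $H=\{1,2\}$ and $\Pi=\{1,2\}\times\{-1,0,1\}$, a translate of a case of [1, Example 2]. The set $H$ is aperiodic because $1+2=1+1+1=0$. The only three-element chains in $\Pi$ are
$$(1,-1)\prec(2,0)\prec(1,1)\quad\text{and}\quad(2,-1)\prec(1,0)\prec(2,1).$$
They are disjoint and neither is strong, so $\Pi$ is strongly diamond-free.

Give odd numbers weight $1$ and even numbers weight $2$. The resulting family consists of the sets whose size is within $1$ of $\lfloor n/2\rfloor$ and whose numbers of odd and even elements are incongruent modulo $3$. It is diamond-free and has $(2+o(1))M_n$ members.

**A fixed $t$ does not suffice for the limit $\ell/m$.** With the same $\Gamma$ and $H$, give weight $2$ to $t$ fixed points and weight $1$ to all others. As $n\to\infty$ through multiples of $6$,
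$$\frac{c(0,0)}{M_n}=\sum_{3\mid i}\binom ti\frac{\binom{n-t}{n/2-i}}{M_n}\longrightarrow 2^{-t}\sum_{3\mid i}\binom ti .$$
This limit is a dyadic rational, so it is not $1/3$.

**Convergence of the random walk is a consequence.** By linearity of expectation,
$$\frac{\mathbb E\,c(\gamma,0)}{M_n}=\Pr\big[\omega(1)+\dots+\omega(\lfloor n/2\rfloor)=\gamma\big].$$
The case $\Pi=\{(\gamma,0)\}$ of our proof shows that this probability tends to $1/m$. The convergence result that [1] takes as input therefore follows from the count in Section 2.
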